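\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}{\tilde}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Nonlocal symmetry groups, particle paths\\ and Darboux transformations of the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler equation (EE) of an ideal fluid has a Lax pair, and it has been proposed that it also has symmetries and Darboux transformations (DTs) beyond its Lie group. We determine \emph{all} transformations of solutions that are $C^1$ submersions on Sobolev initial data and are uniformly continuous at later times. No locality, ansatz, analyticity or smallness is assumed. The theorem holds in every dimension $d\ge2$, in the whole space and on closed Riemannian manifolds. Every such transformation is composed of a homothety, a Galilean boost and a rescaling of time. Hence no DT of this class creates a vortex, whatever its spectral parameters, and the $C^1$ conjugacy class of the Euler flow near a single datum determines the manifold up to scale. The conclusion fails if uniform continuity is weakened to continuity.
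\end{abstract}

\maketitle

{\em 1. Introduction.} Whether an ideal fluid has hidden symmetries is an old question of fluid physics. Olver conjectured that it has no local ones \cite{Olver}, and the nonintegrability of the two dimensional flow appears as Problem 26 in the list \cite{KMS}. The question gained new interest when Li and Yurov found Lax pairs and a DT with zero spectral parameter \cite{Li}.

The incompressible EE is
\begin{equation}
u_t+\nabla_uu=-\nabla p,\qquad \operatorname{div}u=0. \label{EE}
\end{equation}
In the plane, with stream function $\psi$, vorticity $\omega=\Delta\psi$ and $[f,g]=f_xg_y-f_yg_x$, its Lax pair is
\begin{equation}
[\omega,\phi]=\lambda\phi,\qquad \phi_t+[\psi,\phi]=0. \label{Lax}
\end{equation}
Lou, Tang, Jia and Huang \cite{Lou} applied gauge and space-time transformations to \eqref{Lax}. They obtained a symmetry group theorem and exact vortex solutions, and they stated DTs with arbitrary spectral parameters in two and three dimensions (see also \cite{Lou2}). They singled out non-Lie and nonlocal symmetry groups as the difficult case. Their transformation theorems are conditional, since the new solution is written in terms of functions that must still satisfy differential constraints. This leaves open which transformations of the solution space actually exist.

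The known classifications concern local transformations. The complete point symmetry groups of the vorticity equation on the $\beta$-plane and the sphere were found in \cite{BP}. Shevyakov \cite{Shev} recently proved that every finite order local infinitesimal symmetry of the three dimensional EE is a point symmetry. On the nonlocal side there are constructions, including Lax representations with nonremovable parameters and nonlocal conservation laws \cite{Mor}. To our knowledge, finite nonlocal transformations have not been classified. In soliton theory these are the important ones: adding solitons to a solution of the cubic Schr\"odinger equation is a nonlocal map that is smooth on Sobolev spaces \cite{KT}.

In this paper we classify the transformations of the EE that have such regularity, and in fact a much weaker one. The result is stated in Sec.~2 and proved in Secs.~3--6. It is applied to DTs in Sec.~7. The proof starts from the failure of uniform continuity of the Euler flow, due to Himonas and Misio{\l}ek \cite{HM} and Inci \cite{Inci2}, in which a small change of the data displaces a short wave. We use this effect to locate fluid particles. Recovering a point map from an operator that preserves supports is an idea of \cite{SP}.

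\medskip
{\em 2. Transformation group of the EEs.} Let $M$ be $\R^d$ or a closed, connected, oriented Riemannian manifold, with $d\ge2$ and volume form $\mu$. Fix an integer $s>d/2+2$. Let $X$ be the space of divergence free $H^s$ vector fields, so that $X\subset C^2$. We embed $M$ isometrically in some $\R^N$, regard maps and fields as $\R^N$-valued functions, and write $\|\cdot\|$ for the $H^s$ norm. A \emph{test field} is a smooth, compactly supported, divergence free field. Test fields are dense in $X$. The solution of \eqref{EE} with initial value $u$ is denoted by $u(t)$.

Let $\wt M,\wt d,\wt s,\wt X$ be a second set of such objects, unrelated to the first. Let $O\subset X\times\R^k$, $k\geq0$, be open and connected. The variable $a\in\R^k$ stands for spectral parameters and constants of integration. A map $\Phi:O\to\wt X$ and a $C^2$ time change $\tau(t)$, with $\tau(0)=0$ and $\dot\tau(0)\ne0$, define a transformation of solutions
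\[
u(t)\longmapsto \wt u(\tau(t)),\qquad \wt u=\Phi(u,a).
\]
Every rule that assigns a new solution to each seed has this form. We call the transformation \emph{regular} if the following two conditions hold.

(R1) $\Phi$ is $C^1$ and its derivative is surjective at every point.

(R2) Every point of $O$ has a neighborhood on which, for all small $|t|$,
\[
\|\wt u(\tau(t))-\wt u'(\tau(t))\|\le m_t\big(\|u(t)-u'(t)\|+|a-a'|\big).
\]
Here $\wt u'=\Phi(u',a')$, and $m_t$ is any nondecreasing function with $m_t(r)\to0$ as $r\to0$. No uniformity in $t$ is required of $m_t$.

For example, every $C^1$ local diffeomorphism that commutes with the Euler flow is regular.

\medskip
{\bf Theorem 1.} {\em A transformation is regular if and only if $\wt s=s$ and there are a constant $c\ne0$, a homothety $g:M\to\wt M$ and a parallel field $w\in X$ such that, for small $|t|$ and all $(u,a)\in O$,
\begin{equation}
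\tau(t)=t/c,\qquad \wt u(t/c)=c\,(g\circ e^{tw})_*\big(u(t)+w\big). \label{main}
\end{equation}}

A homothety is a diffeomorphism that multiplies the metric by a constant, and $e^{tw}$ is the flow of $w$. On a flat torus $w$ is a constant wind. On the sphere and on $\R^d$ it is zero. The arbitrary background wind that steers the vortices of \cite{Lou} does not occur, because it has infinite energy in the plane.

The maps \eqref{main} are the classical symmetries and are clearly regular. From now on we fix a regular transformation and prove that it has this form.

\medskip
{\em 3. Lagrangian distance and cutoffs.} Let $\D$ be the group of volume preserving $H^s$ diffeomorphisms of $M$, with $\eta-\id\in H^s$ if $M=\R^d$. Let $\eta_t^u$ be the flow of $u(t)$. We use the following facts from \cite{EM,Inci1,IKT}.

The group $\D$ is a smooth Hilbert manifold and a topological group. Composition $H^j\times\D\to H^j$ is continuous for $0\le j\le s$, so $v\mapsto v\circ\eta^{\pm1}$ is uniformly bounded for $\eta$ near $\id$. The pair $(\eta_t,\partial_t\eta_t)$ evolves by a smooth local flow $\Gamma_t$ on $T\D$ that commutes with right composition. Finally $\eta_t^u=\exp(tu)$, where $\exp$ is smooth and $D\exp(0)=I$.

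We work with small $|t|$ near a fixed point of $O$, so that $u$ lies in a small ball $B\subset X$, $\Phi$ is Lipschitz and (R2) holds. The ball and the time interval will be shrunk finitely many times. Then $u\mapsto u(t)$ is a homeomorphism of $B$ onto an open set. For $t\ne0$, the map $E_t(u)=\eta_t^u$ is a diffeomorphism of $B$ onto an open subset of $\D$. The same holds on $\wt M$.

Two elementary consequences will be needed. First, if data $u_n\rightharpoonup u$ weakly in $B$, then $u_n(t)\rightharpoonup u(t)$, and the flows and their inverses converge locally uniformly. This follows from the uniform $H^s$ bound, the Arzel\`a--Ascoli theorem and uniqueness, and it holds in both directions of time. Second, the chain rule and the product estimate $H^{s-1}\times H^j\to H^j$, $j\le s-1$, give in local coordinates
\begin{equation}
\|\partial^\alpha(v\circ\gamma)-(\partial^\alpha v)\circ\gamma\|_{L^2}\le C\|v\|\,\|\gamma-\id\|,\qquad|\alpha|=s, \label{chain}
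\end{equation}
for $\gamma\in\D$ near $\id$.

The first lemma expresses the distance of two solutions at time $t$ through their initial data and the relative position of their particles.

\medskip
{\bf Lemma 1.} {\em For $u,u'\in B$ put $\gamma=(\eta_t^{u'})^{-1}\circ\eta_t^u$. Then
\[
C^{-1}\|u(t)-u'(t)\|\le\|\gamma-\id\|+\|u'\circ\gamma-u\|\le C\|u(t)-u'(t)\|.
\]}

{\em Proof.} Write $\eta=\eta_t^u$. By right invariance,
\[
\Gamma_t(\id,u)=(\eta,u(t)\circ\eta),\qquad\Gamma_t(\gamma,u'\circ\gamma)=(\eta,u'(t)\circ\eta).
\]
For small $B$ and $t$, all four points lie in a neighborhood on which $\Gamma_{\pm t}$ are uniformly Lipschitz. Composition with $\eta^{\pm1}$ is uniformly bounded. \eop

Next we cut off divergence free fields. Let $U$ be a coordinate ball in which $\mu=dx$, and let $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$. The regularized Poincar\'e operator \cite{CM} gives a form $\beta\in H^{s+1}(U)$ with $d\beta=\iota_v\mu$, depending linearly and boundedly on $v|_U$. Define $T_\chi:X\to X$ by $\iota_{T_\chi v}\mu=d(\chi\beta)$. This operator preserves smoothness. The field $T_\chi v$ is supported in $\supp\chi$ and equals $v$ in the interior of $\{\chi=1\}$. The operator $T_\chi-\chi$ is compact from $X$ to $H^s$. Hence
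\begin{equation}
\limsup\|T_\chi v_n\|\le\limsup\|v_n\|_{H^s(\supp\chi)}\qquad\text{if }v_n\rightharpoonup0. \label{cut}
\end{equation}

Let $N_x\subset X^*$ consist of the functionals that annihilate all test fields vanishing near $x$. If $M=\R^d$ we also allow $x=\infty$, and then $N_\infty=\{0\}$. Clearly
\begin{equation}
\ell_j\in N_{x_j},\quad x_j\to x,\quad\ell_j\to\ell\quad\Longrightarrow\quad\ell\in N_x. \label{closed}
\end{equation}

{\bf Lemma 2.} {\em (i) Each $\ell\in N_x$ annihilates every $v\in X$ that vanishes near $x$. (ii) $N_x$ is finite dimensional. (iii) If $\ell_1\in N_{x_1}$ and $\ell_2\in N_{x_2}$ are nonzero and $\ell_1+\ell_2\in N_{x_3}$, then $x_1=x_2$.}

{\em Proof.} If $\chi=1$ near $x$, then $\ell=\ell\circ T_\chi$ on test fields, and hence on $X$. For (i), take $U$ so small that $v|_U=0$. For (ii), note that $\ell$ is determined by the functional $\beta\mapsto\ell(v)$, where $\iota_v\mu=d(\chi\beta)$. This is a distribution of order at most $s+1$ supported at $x$. For (iii), suppose $x_1\ne x_2$. One of these points, say $x_1$, also differs from $x_3$. Taking $U$ small around $x_1$ gives $\ell_1=(\ell_1+\ell_2)\circ T_\chi-\ell_2\circ T_\chi=0$, a contradiction. \eop

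Finally, define the \emph{concentration} at $x$ of a bounded sequence in $H^s$ by
\[
\kappa(v_n;x)=\lim_{r\to0}\limsup_{n\to\infty}\|v_n\|_{H^s(\{\operatorname{dist}(\cdot,x)<r\})}.
\]
It is a seminorm that vanishes on constant sequences. By Rellich's theorem only derivatives of order $s$ contribute to it. Suppose that $\gamma_n\in\D$, that $\|\gamma_n-\id\|\le\epsilon$ with $\epsilon$ small, and that $\gamma_n^{\pm1}\to\gamma^{\pm1}$ locally uniformly. Then \eqref{chain} gives
\begin{equation}
C^{-1}\kappa(v_n;\gamma(x))-C\epsilon\le\kappa(v_n\circ\gamma_n;x)\le C\kappa(v_n;\gamma(x))+C\epsilon, \label{conc}
\end{equation}
where $C$ depends on the bound for $\|v_n\|$ but not on $x$.

\medskip
{\em 4. Locality of regular transformations.} Fix $(u,a)$ with $u$ in every Sobolev space, a point $\wt x\in\wt M$ and a nonzero covector $\xi$ at $\wt x$. Put $A=D_u\Phi(u,a)$ and
\[
\ell(V,b)=\xi\cdot\big[D\Phi(u,a)(V,b)\big](\wt x),\qquad(V,b)\in X\times\R^k.
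\]
We shall show that $\ell$ depends only on $V$ near one point of $M$.

Choose coordinates $y$ centered at $\wt x$ in which the volume form is $dy$ and $dy^1$ is proportional to $\xi$ at $0$. Choose a vector $e$ of the ambient space with $e\cdot\partial_2=1$ at $0$, and a real $\zeta\in C_c^\infty(\R^{\wt d})$ of unit $L^2$ norm. Define wave packets and functionals on $\wt X$ by
\[
\zeta_n(y)=n^{\wt d/4}\zeta(\sqrt n\,y)e^{iny^1},\qquad\Lambda_n(z)=\int\partial_1^{\wt s}(e\cdot z)\,\bar\zeta_n\,dy.
\]
The $\Lambda_n$ are uniformly bounded and tend to zero on each fixed $z$. The divergence free fields
\[
z_n=n^{-\wt s-1}(\partial_2,-\partial_1,0,\dots,0)\operatorname{Re}\zeta_n
\]
are bounded in $\wt X$, tend weakly to zero, and satisfy $|\Lambda_n(z_n)|\to1/2$.

\medskip
{\bf Lemma 3.} {\em Let $V$ be a test field that vanishes near a closed set $K$, and suppose $\ell(V,b)\ne0$ for some $b$. Then $\Lambda_n(A\delta_n)\to0$ for every bounded sequence $\delta_n\in X$ supported in $K$.}

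{\em Proof.} We first move the seed particles without moving those in $K$. Let $p_\epsilon=e^{\epsilon V}$, and let $\delta\in X$ be supported in $K$, so that $\delta\circ p_\epsilon=\delta$. For small $t\ne0$ and $(\epsilon,\delta)$ near $(0,0)$, define $u_{\epsilon,\delta}\in B$ by
\[
E_t(u_{\epsilon,\delta})=E_t(u+\delta)\circ p_\epsilon=\Pi\,\Gamma_t(p_\epsilon,u\circ p_\epsilon+\delta),
\]
where $\Pi:T\D\to\D$ is the projection. Since $u$ and $V$ are smooth, the last expression is smooth in $(\epsilon,\delta)$. Hence so is $u_{\epsilon,\delta}$, and $u_{0,\delta}=u+\delta$. Let $h_t=\partial_\epsilon u_{\epsilon,0}|_{\epsilon=0}$. Then
\[
D\exp(tu)\,th_t=\partial_\epsilon\big|_{\epsilon=0}\Pi\,\Gamma_t(p_\epsilon,u\circ p_\epsilon),
\]
so $th_t\to V$ in $X$ as $t\to0$. Lemma 1 with $\gamma=p_\epsilon$ gives, uniformly in $\delta$,
\[
\|u_{\epsilon,\delta}(t)-u_{0,\delta}(t)\|\le C\big(\|p_\epsilon-\id\|+\|u\circ p_\epsilon-u\|+\|u_{0,\delta}-u_{\epsilon,\delta}\|\big)\le C_t|\epsilon|.
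\]

Now consider the transformed solutions. With $\tau=\tau(t)$, put
\[
\wt u_{\epsilon,\delta}=\Phi(u_{\epsilon,\delta},a+\epsilon b/t),\qquad\wt\eta_{\epsilon,\delta}=\exp(\tau\wt u_{\epsilon,\delta}),\qquad\wt\gamma=\wt\eta_{\epsilon,\delta}^{-1}\circ\wt\eta_{0,\delta}.
\]
We have $\|\wt u_{\epsilon,\delta}-\wt u_{0,\delta}\|\le C_t|\epsilon|$. So (R2) and Lemma 1 on $\wt M$ give
\begin{equation}
\|\wt\gamma-\id\|+\|\wt u_{0,\delta}\circ\wt\gamma-\wt u_{0,\delta}\|\to0\quad\text{as }\epsilon\to0,\text{ uniformly in }\delta. \label{equi}
\end{equation}
The map $(\epsilon,\delta)\mapsto\wt\eta_{\epsilon,\delta}$ is $C^1$ with values in $H^{\wt s}\subset C^1$. Therefore
\begin{equation}
\wt\gamma^{-1}(y)=y+\epsilon\big(Z_t(y)+o(1)\big)\quad\text{as }(\epsilon,\delta)\to(0,0), \label{shift}
\end{equation}
uniformly for $y$ near $0$, where
\[
Z_t=\frac\tau t\,(D\wt\eta_{0,0})^{-1}D\exp(\tau\wt u_{0,0})\,D\Phi(u,a)(th_t,b).
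\]
As $t\to0$, $(t/\tau)Z_t\to D\Phi(u,a)(V,b)$ uniformly. We can thus fix $t$ so that $Z_t^1(0)\ne0$.

We now shift the wave packet by half a wavelength. For small $\rho>0$, take $\delta=\rho\delta_n$ and $\epsilon=\pi/(nZ_t^1(0))$. By \eqref{shift}, composition with $\wt\gamma^{-1}$ changes the phase of $\zeta_n$ by nearly $\pi$, while it moves the envelope by $O(1/n)=o(n^{-1/2})$. Hence
\[
\theta(\rho):=\limsup_n\|\zeta_n+\zeta_n\circ\wt\gamma^{-1}\|_{L^2}\to0\quad\text{as }\rho\to0.
\]
Let $\Theta_n=\partial_1^{\wt s}(e\cdot\wt u_{0,\rho\delta_n})$. Since $\wt\gamma$ preserves volume,
\[
2\Lambda_n(\wt u_{0,\rho\delta_n})=\int\Theta_n\,\overline{(\zeta_n+\zeta_n\circ\wt\gamma^{-1})}\,dy-\int(\Theta_n\circ\wt\gamma-\Theta_n)\,\bar\zeta_n\,dy.
\]
The second integral tends to zero by \eqref{equi} and \eqref{chain}. The first is taken over a ball shrinking to $0$, on which the $L^2$ norm of $\Theta_n$ is at most $C\rho+o(1)$. So $\limsup_n|\Lambda_n(\wt u_{0,\rho\delta_n})|\le C\rho\,\theta(\rho)$.

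On the other hand, $\wt u_{0,\rho\delta_n}=\wt u_{0,0}+\rho A\delta_n+o(\rho)$ uniformly in $n$, and $\Lambda_n(\wt u_{0,0})\to0$. Dividing by $\rho$ and letting $\rho\to0$ proves the lemma. \eop

{\bf Lemma 4.} {\em Near the fixed point, $\Phi$ does not depend on $a$. There is a continuous map $f:\wt M\to M$ such that, if $u,u'\in B$ agree on an open set $W$, then $\Phi(u)=\Phi(u')$ on $f^{-1}(W)$.}

{\em Proof.} With the notation above, we claim that there is a point $x$ such that $\ell(V,b)=0$ for all $b$ and all test fields $V$ vanishing near $x$. The point $x=\infty$ is allowed if $M=\R^d$.

Otherwise, compactness of $M$, or of $\R^d\cup\{\infty\}$, gives finitely many closed sets $K_j$ whose interiors cover it and to each of which Lemma 3 applies. Apply a bounded right inverse of $D\Phi(u,a)$ to $z_n$, and call the result $(v_n,b_n)$. Then $v_n\rightharpoonup0$ and $b_n\to0$, so $|\Lambda_n(Av_n)|\to1/2$. For a fine partition of unity $\chi_j$ we have $v_n=\sum_jT_{\chi_j}v_n+o(1)$, with each term supported in one of the sets $K_j$. On $\R^d$ we first split off $v_n-T_\chi v_n$, with $\chi=1$ on a large ball, and decompose $T_\chi v_n$ in this way. Lemma 3 gives $\Lambda_n(Av_n)\to0$. This contradiction proves the claim.

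Taking $V=0$ shows that $D_a\Phi=0$ for smooth $u$, and hence for all $u$. We drop $a$ from now on. By (R1), $A(u)=D\Phi(u)$ is surjective, so the functional $v\mapsto\xi\cdot[A(u)v](\wt x)$ is nonzero. It belongs to some $N_x$, and by \eqref{closed} this remains true for nonsmooth $u$. In particular $x\ne\infty$. By Lemma 2(iii), $x$ is unique and independent of $\xi$. We write $x=f_u(\wt x)$. Uniqueness, compactness and \eqref{closed} show that $f_u$ is continuous. By Lemma 2(i), if $v=0$ on an open set $W$, then $A(u)v=0$ on $f_u^{-1}(W)$.

Let $R$ be a bounded right inverse of $A(u)$. Given $\wt x$, let $\hat z_n$ be unit vectors of $\wt X$ whose supports shrink to $\wt x$. For any cutoff $\chi$ equal to $1$ near $f_u(\wt x)$, put $\delta_n=T_\chi R\hat z_n$. Then $A(u)\delta_n=\hat z_n$ in a fixed neighborhood of $\wt x$. Together with \eqref{cut}, this gives
\begin{equation}
\delta_n\rightharpoonup0,\quad\supp\delta_n\subset\supp\chi,\quad\limsup\|\delta_n\|\le\|R\|,\quad\kappa(A(u)\delta_n;\wt x)=1. \label{pulse}
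\end{equation}
If $f_{u'}(\wt x)\ne f_u(\wt x)$, choose $\chi$ to vanish near $f_{u'}(\wt x)$. Then $A(u')\delta_n=0$ near $\wt x$, and therefore $\|A(u)-A(u')\|\ge1/\|R\|$. Since $A$ is continuous, $f_u$ is locally constant in $u$, and so it equals a fixed map $f$ on $B$. Integrating $A$ along the segment from $u$ to $u'$ finishes the proof. \eop

We now shrink $B$ to a quarter of its radius, so that Lemma 4 and the Lipschitz bound hold on $4B$.

\medskip
{\bf Lemma 5.} {\em If $u_n\rightharpoonup u$ in $B$, then $\Phi(u_n)\rightharpoonup\Phi(u)$, and $\kappa(\Phi(u_n);\wt x)\le C\kappa(u_n;f(\wt x))$ for every $\wt x$.}

{\em Proof.} Since $N_{f(\wt x)}$ is finite dimensional, we can write $u_n-u=v_n+o(1)$ with $v_n$ annihilated by $N_{f(\wt x)}$. Integration along a segment gives $\Phi(u+v_n)(\wt x)=\Phi(u)(\wt x)$. Thus the bounded sequence $\Phi(u_n)$ converges pointwise to $\Phi(u)$, and hence weakly.

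If $\chi=1$ near $f(\wt x)$, then $\Phi(u_n)=\Phi(u+T_\chi(u_n-u))$ near $\wt x$ for large $n$. The Lipschitz bound and \eqref{cut} give
\[
\kappa(\Phi(u_n);\wt x)\le C\limsup\|u_n-u\|_{H^s(\supp\chi)}.
\]
Now shrink $\supp\chi$ to the point $f(\wt x)$. \eop

{\em 5. Particle paths.} A concentration of the seed at $f(\wt x)$ produces a concentration of the new solution at $\wt x$, and both are carried by their fluids. This forces the two families of particle paths to correspond. Write $\wt\eta^u_t$ for the flow of the solution with initial value $\Phi(u)$, taken at time $\tau(t)$.

\medskip
{\bf Lemma 6.} {\em The map $f_t=\eta_t^u\circ f\circ(\wt\eta_t^u)^{-1}:\wt M\to M$ does not depend on $u\in B$.}

{\em Proof.} Fix $t$ and $u$, and let $R$ be as in \eqref{pulse}. Choose $r_0>0$ such that every field within $2r_0$ of $u(t)$ is the value at time $t$ of a solution starting in $B$. Then fix $\rho>0$ so small that, whenever $\|\delta\|\le2\|R\|$, we have $u+\rho\delta\in B$ and
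\[
\|(u+\rho\delta)(t)-u(t)\|<r_0,\qquad\|\Phi(u+\rho\delta)-\Phi(u)-\rho A(u)\delta\|\le\rho/2.
\]
Let $u'\in B$ satisfy $\|u'(t)-u(t)\|\le r<r_0$, and put
\[
\gamma=(\eta_t^{u'})^{-1}\circ\eta_t^u,\qquad\wt\gamma=(\wt\eta_t^{u'})^{-1}\circ\wt\eta_t^u.
\]
We show that $f\circ\wt\gamma=\gamma\circ f$ when $r$ is small. This says that $f_t$ is locally constant in $u$, which suffices.

Suppose that $x:=\gamma^{-1}(f(\wt\gamma(\wt x)))\ne f(\wt x)$ for some $\wt x$. Take $\delta_n$ as in \eqref{pulse}, with $\chi$ vanishing near $x$. Put $u_n=u+\rho\delta_n$ and $\wt u_n=\Phi(u_n)$ for large $n$. Then
\[
\kappa(u_n;x)=0,\qquad\kappa(\wt u_n;\wt x)\ge\rho/2.
\]
Define $u_n'\in B$ by $u_n'(t)=u_n(t)+u'(t)-u(t)$, and put $\wt u_n'=\Phi(u_n')$. Weak continuity of the Euler flow gives $u_n'\rightharpoonup u'$. Lemma 5 gives $\wt u_n\rightharpoonup\Phi(u)$ and $\wt u_n'\rightharpoonup\Phi(u')$. Hence the maps $\gamma_n,\wt\gamma_n$ formed from the pair $u_n,u_n'$ converge locally uniformly to $\gamma,\wt\gamma$, and their inverses converge as well. By Lemma 1 and (R2),
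\[
\|\gamma_n-\id\|+\|u_n'\circ\gamma_n-u_n\|\le Cr,\qquad\|\wt\gamma_n-\id\|+\|\wt u_n'\circ\wt\gamma_n-\wt u_n\|\le Cm_t(r).
\]
Apply \eqref{conc} on $\wt M$, then Lemma 5, then \eqref{conc} on $M$:
\begin{align*}
\rho/2&\le C\kappa(\wt u_n';\wt\gamma(\wt x))+Cm_t(r)\le C\kappa(u_n';\gamma(x))+Cm_t(r)\\
&\le C\kappa(u_n;x)+C\big(r+m_t(r)\big)=C\big(r+m_t(r)\big).
\end{align*}
Neither $\rho$ nor $C$ depends on $\wt x$ or $u'$. This is a contradiction for small $r$. \eop

{\bf Lemma 7.} {\em Each $f_t$ is a diffeomorphism whose Jacobian is a constant independent of $t$. The inverse $g_t=f_t^{-1}$ is jointly $C^2$ in $(t,x)$.}

{\em Proof.} Fix $t\ne0$ and put $\Psi(u)=\wt\eta_t^u$. This is a $C^1$ submersion from $B$ to $\wt\D$, and Lemma 6 reads
\begin{equation}
f_t\circ\Psi(u)=E_t(u)\circ f. \label{inter}
\end{equation}
Fix $u$ and $y\in\wt M$. Choose test fields $Z_1,\dots,Z_{\wt d}$ that form a basis at $y$, and let $q_\alpha$ be the time one map of $\sum\alpha_iZ_i$. For small $\alpha$ there is a $C^1$ family $u_\alpha$ with $u_0=u$ and $\Psi(u_\alpha)=q_\alpha\circ\Psi(u)$. Then \eqref{inter} gives
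\[
f_t(q_\alpha(y))=E_t(u_\alpha)\big(E_t(u)^{-1}(f_t(y))\big).
\]
The right side is $C^1$ in $\alpha$, and $\alpha\mapsto q_\alpha(y)$ is a local diffeomorphism. So $f_t$ is $C^1$.

Differentiating \eqref{inter} in a direction $h\in X$, we find
\begin{equation}
Df_t\,Z=V\circ f_t,\qquad Z=(D\Psi(u)h)\circ\Psi(u)^{-1},\quad V=(DE_t(u)h)\circ E_t(u)^{-1}. \label{rel}
\end{equation}
As $h$ varies, $Z$ runs through all of $\wt X$ and $V$ through all of $X$. Thus $Df_t$ is everywhere surjective. Since $V$ is $C^2$, the choices $Z=Z_i$ show that $f_t$ is $C^2$.

If $f_t(y_1)=f_t(y_2)$ with $y_1\ne y_2$, a field $Z$ with $Z(y_2)=0$ and $Df_tZ(y_1)\ne0$ contradicts \eqref{rel}. So $f_t$ is injective. By \eqref{inter}, its image is invariant under $E_t(u')\circ E_t(u)^{-1}$ for all $u'\in B$. These maps fill a neighborhood of $\id$ in $\D$. The image is therefore invariant under the flows of all test fields, and so it equals $M$. Hence $f_t$ is a diffeomorphism.

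By \eqref{rel}, $f_t$ sends divergence free fields to divergence free fields. Its Jacobian $J$ thus satisfies $Z\cdot\nabla J=0$ for all $Z\in\wt X$, and is constant. Finally, the formula in Lemma 6 transfers these properties to $f$, and from $f$ to all $f_t$. Indeed, the two flows preserve volume and are jointly $C^2$ in time and space. \eop

{\em 6. Reduction to the point group.} Differentiate $\wt\eta_t^u\circ g_0=g_t\circ\eta_t^u$ in $t$. This gives
\begin{equation}
\dot\tau\,\wt u(\tau)=(g_t)_*\big(u(t)+w_t\big),\qquad w_t=(Dg_t)^{-1}\partial_tg_t, \label{point}
\end{equation}
where $g_t$ and $w_t$ do not depend on the solution. So the transformation is a point transformation, and it remains to identify it.

Let $G_t$ be the pullback under $g_t$ of the metric of $\wt M$. Put $Q=G_t/\dot\tau$, regarded as a map from vectors to one-forms, and $\vartheta=Qw_t$. The pullback of the velocity one-form of $\wt u(\tau)$ is $\alpha=Qu(t)+\vartheta$, which is $C^1$ in $(t,x)$. By Kelvin's theorem on $\wt M$, the circulation of $\alpha$ around every loop carried by $\eta_t^u$ is constant. Hence $\partial_t\alpha+\iota_{u(t)}d\alpha$ is exact.

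Write \eqref{EE} as $u_t=-F(u)$, where $F(u)$ is the $L^2$ projection of $\nabla_uu$ onto divergence free fields. For fixed $t$, the form $\partial_t\alpha+\iota_{u(t)}d\alpha$ is a quadratic polynomial in $v=u(t)$, and $v$ ranges over an open subset of $X$. Separating degrees, we see that each of the forms
\begin{equation}
\dot\vartheta,\qquad\dot Qv+\iota_vd\vartheta,\qquad\iota_vd(Qv)-QF(v) \label{three}
\end{equation}
is exact for every $v\in X$. By the definition of $F$, the third form is also exact when $Q$ is replaced by the metric of $M$.

We first show that $Q$ is conformal to the metric. Near a given point choose coordinates $y$ with $\mu=dy$, in which the metric is the identity matrix at $0$. Put $Q_0=Q(0)$. Take a test field $Y$ on $\R^d$ with $Y^1\not\equiv0$, and let $v_\epsilon(y)=\epsilon Y(y/\epsilon)$. Since $\|F(v)\|_{L^2}\le\|\nabla_vv\|_{L^2}$, the fields $\epsilon^{-1}F(v_\epsilon)(\epsilon z)$ are bounded in $L^2$ on balls that exhaust $\R^d$. A subsequence converges weakly to a divergence free field $F_0\in L^2(\R^d)$.

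Put $H=Y\cdot\nabla Y-F_0$. Passing to the limit in the two versions of the third form in \eqref{three} shows that $H$ and $Q_0H$ are both curl free. Moreover $\operatorname{div}H=\partial_i\partial_j(Y^iY^j)$ has compact support. It is nonzero, because its integral against $(z^1)^2$ equals $2\int(Y^1)^2$. Its Fourier transform is analytic, so $\hat H(\xi)\ne0$ almost everywhere. Both $\hat H(\xi)$ and $Q_0\hat H(\xi)$ are parallel to $\xi$. Thus almost every $\xi$ is an eigenvector of $Q_0$, and $Q_0$ is scalar.

By Lemma 7, the conformal map $g_t$ has constant Jacobian, independent of $t$. So $G_t$ is a fixed constant $\sigma^2$ times the metric. Hence the $g_t$ are homotheties, and they are smooth because they map geodesics to geodesics. Also $w_t$ is a Killing field, and $Q$ is $\sigma^2/\dot\tau$ times the metric. Pair the second form in \eqref{three} with a test field $v$ and integrate over $M$. This gives $\frac{d}{dt}(1/\dot\tau)\int|v|^2\mu=0$. Therefore $\tau=t/c$ for a constant $c$, and $\iota_vd\vartheta$ is exact.

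If $M=\R^d$, then \eqref{point} shows that $w_t\in L^2$. A square integrable Killing field on $\R^d$ is zero.

If $M$ is closed, we use that the Lie derivative $L_vd\vartheta=d\iota_vd\vartheta$ vanishes for every test field $v$. For $d\ge3$, take $v$ to vanish at a point and to have an arbitrary traceless derivative there. Then $d\vartheta$ at that point is a two-form invariant under $\mathfrak{sl}(d)$, so it is zero. For $d=2$, write $d\vartheta=j\mu$. Then $v\cdot\nabla j=0$ for all $v$, so $j$ is constant, and it vanishes by Stokes' theorem. In both cases $w_t$ is a Killing field with closed dual form, so it is parallel. The form $\dot\vartheta$ is then parallel and, by \eqref{three}, exact. It must vanish.

Thus $w_t=w$ is independent of $t$ and $g_t=g_0\circ e^{tw}$. Equation \eqref{point} becomes \eqref{main} near the chosen point of $O$. In particular $\Phi$ is locally affine. Since $O$ is connected, $\Phi(u,a)=c\,g_*(u+w)$ on all of $O$, and uniqueness for the EE gives \eqref{main} there. Surjectivity of $g_*:X\to\wt X$ forces $\wt s=s$. Theorem 1 is proved. \eop

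{\em 7. DTs of EEs.} Condition (R2) admits the ingredients from which DTs are built. In the notation of Lemma 1,
\[
(\eta_t^{u'})^{-1}-(\eta_t^u)^{-1}=(\gamma-\id)\circ(\eta_t^u)^{-1}.
\]
So the Lagrangian labels are Lipschitz functions of $u(t)$ in $H^s$. The same then holds for every solution $\phi=\phi_0\circ(\eta_t^u)^{-1}$ of the time part of \eqref{Lax}, when $\phi_0$ is fixed and smooth with bounded derivatives. By the standard energy estimate, the whole history of the seed is a Lipschitz function of $u(t)$ in $H^{s-1}$. Therefore (R2) holds for any formula, however nonlocal, that is Lipschitz in $u(t)$, in $a$ and in these quantities with these norms.

Condition (R1) asks for surjectivity only in $(u,a)$ jointly. It thus allows a transformation that adds new degrees of freedom, as a soliton addition does. Theorem 1 now gives the following statement.

\medskip
{\bf Corollary 1.} {\em Suppose that the constraints of a DT or of a symmetry group theorem for the two or three dimensional EE, such as those of \cite{Li,Lou,Lou2}, are solved for an open connected set of seeds in $X$, with any choice of eigenfunctions. If the resulting transformation is regular for each fixed value of its parameters, then for each value it has the form \eqref{main}. If it is regular jointly in the seed and the parameters, then it has this form and the parameters drop out.}

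\medskip
In two dimensions the new vorticity is then $\wt\omega(t/c,g(e^{tw}x))=\pm c\,\omega(t,x)$. It is a moved and rescaled copy of the old one, and no vortex is created. Two further consequences concern the Euler flow as a dynamical system.

\medskip
{\bf Corollary 2.} {\em (i) Suppose that a $C^1$ diffeomorphism between open subsets of $X$ and $\wt X$ conjugates the two local Euler flows. Then $M$ and $\wt M$ are homothetic, and the conjugacy is locally $u\mapsto g_*u$ for a homothety $g$. (ii) A $C^1$ vector field on an open subset of $X$ whose local flow commutes with the Euler flow is zero.}

{\em Proof.} In (i), the conjugacy is locally Lipschitz, so it is regular with $\tau=t$. Hence $c=1$. The map $v\mapsto(g\circ e^{tw})_*(v+w)$ must be independent of $t$, so $w=0$.

In (ii), part (i) shows that each time $\epsilon$ map of the flow is locally $g^\epsilon_*$ for a homothety $g^\epsilon$. Its derivative tends to $I$ in operator norm as $\epsilon\to0$. But $\|g_*-I\|\ge1$ for $g\ne\id$, as a test field whose support is disjoint from its image shows. So $g^\epsilon=\id$ for small $\epsilon$. \eop

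Neither hypothesis of Theorem 1 can be dropped. Take $\tau=t$ and $\Phi(u)=u+v$, where $v$ is a fixed test field that is not parallel. Then (R1) holds. By well-posedness, $\wt u(t)$ depends continuously on $u(t)$ in $H^s$, and by the energy estimate the dependence is Lipschitz in $H^{s-1}$. Yet this transformation is not of the form \eqref{main}. So (R2) cannot be weakened to continuity, nor to a Lipschitz bound with the loss of one derivative. Next, let $v\neq0$ be a steady shear flow on a torus. The map $u\mapsto\|u\|_{L^2}^2v$ is smooth and commutes with the Euler flow. It satisfies (R2), but its derivative is not surjective, and it is not a point symmetry.

\medskip
{\em 8. Summary and discussion.} The symmetry group of the EE has been determined completely within the class of regular transformations, which may be nonlocal in space and time and may depend on parameters. The result holds near any initial datum and in any dimension $d\ge2$. Short waves attached to fluid particles force such a transformation to be local and to map particle paths to particle paths. The pressure then forces it to preserve the metric up to scale. In particular, the EE has no DT of the kind that generates multisolitons smoothly on Sobolev spaces.

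The theorem does not cover transformations defined only on special families of seeds, such as those that produce the explicit solutions in \cite{Lou}. It also does not cover transformations that lose derivatives, for example through coordinate changes that depend on the solution. For this reason it complements the local classification of \cite{Shev} and does not contain it, and it does not settle integrability in every sense. It does show that any nontrivial DT acting on an open set of flows must violate (R1) or (R2).

\begin{thebibliography}{99}
\bibitem{Olver}P. J. Olver, J. Math. Anal. Appl. {\bf 89}, 233 (1982).
\bibitem{KMS}B. Khesin, G. Misio{\l}ek and A. Shnirelman, Geometric hydrodynamics in open problems, arXiv:2205.01143.
\bibitem{Li}Y. C. Li, J. Math. Phys. {\bf 42}, 3552 (2001); Y. C. Li and A. V. Yurov, Stud. Appl. Math. {\bf 111}, 101 (2003).
\bibitem{Lou}S. Y. Lou, X. Y. Tang, M. Jia and F. Huang, Vortices, circumfluence, symmetry groups and Darboux transformations of the Euler equations, arXiv:nlin/0509039.
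\bibitem{Lou2}S. Y. Lou, M. Jia, X. Y. Tang and F. Huang, Phys. Rev. E {\bf 75}, 056318 (2007); arXiv:0803.0111.
\bibitem{BP}A. Bihlo and R. O. Popovych, arXiv:1009.1523; E. Dos Santos Cardoso-Bihlo and R. O. Popovych, arXiv:1206.6919.
\bibitem{Shev}A. Shevyakov, Local conservation laws, symmetries and Hamiltonian structure of three-dimensional incompressible Euler flow, arXiv:2609.23772.
\bibitem{Mor}O. I. Morozov, arXiv:2304.12077 and arXiv:2507.22578; I. S. Krasil'shchik and O. I. Morozov, arXiv:2501.10475.
\bibitem{KT}H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352.
\bibitem{HM}A. A. Himonas and G. Misio{\l}ek, Commun. Math. Phys. {\bf 296}, 285 (2010).
\bibitem{Inci2}H. Inci, On the regularity of the solution map of the incompressible Euler equation, arXiv:1302.0209; H. Inci and Y. C. Li, arXiv:1805.06507.
\bibitem{SP}M. E. Shanks and L. E. Pursell, Proc. Amer. Math. Soc. {\bf 5}, 468 (1954); J. Peetre, Math. Scand. {\bf 7}, 211 (1959).
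\bibitem{EM}D. G. Ebin and J. Marsden, Ann. of Math. {\bf 92}, 102 (1970).
\bibitem{Inci1}H. Inci, On a Lagrangian formulation of the incompressible Euler equation, arXiv:1301.5994.
\bibitem{IKT}H. Inci, T. Kappeler and P. Topalov, Mem. Amer. Math. Soc. {\bf 226}, no. 1062 (2013).
\bibitem{CM}M. Costabel and A. McIntosh, Math. Z. {\bf 265}, 297 (2010).
\end{thebibliography}
\end{document}
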